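# Deciding Which Finite-State Processes Are Regular Expressions or While Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene's theorem fails for processes: some finite charts are not bisimilar to any regular expression, and some flowcharts are not equivalent to any while program. In 1984, Milner asked for a structural description of the charts that do come from regular expressions. We give one that can be read off the minimal chart and checked in polynomial time, where the known decision procedure was super-exponential. The description also covers probabilistic and tropical weights. For while programs, that is, expressions of Guarded Kleene Algebra with Tests, we show that expressibility is decidable and PSPACE-complete.

Both results come from a three-rule inference system that is sound and complete for expressibility. Its judgements record that a set of states can be programmed to return to a single control point, which need not be a state of the chart.

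## 1 Introduction

A finite-state computation can be presented as a graph, or as a term built from choice, sequencing and iteration. For languages, Kleene's theorem makes the two interchangeable. For bisimilarity they differ, as Milner noticed when he introduced *charts* [13]. He asked two questions: whether his axioms for regular expressions are complete, and which structural property singles out the charts that these expressions denote.

Grabmayer answered the first question [6]. For the second, Baeten, Corradini and Grabmayer [1] characterised the expressible charts as those bisimilar to a "well-behaved" specification, and obtained a super-exponential decision procedure. Grabmayer and Fokkink [9] found a criterion on the minimal chart for expressions without the constant 1. Their criterion does not extend to all expressions [7], and the existence of an efficient procedure was left open [8].

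The same gap appears in deterministic programming. Without auxiliary variables, some flowcharts cannot be written as while programs [12], which are the expressions of Guarded Kleene Algebra with Tests (GKAT) [17]. No finite set of additional control structures closes the gap [5]. The expressible behaviours have a coequational description [16], but to our knowledge no procedure was known for recognising them.

These gaps motivate richer syntaxes. Różowski, Piedeleu, Silva and Zanasi [14] give the first as a reason to axiomatise behavioural distance with string diagrams. They name probabilistic systems, weighted systems and GKAT as the next cases to treat. In their distance, every chart is a limit of its finite unfoldings, so expressions can always approximate it. What remains to be understood is when an expression reaches distance zero.

In this paper, we answer that question for all these kinds of system.

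- We characterise the nondeterministic, probabilistic and tropical charts denoted by regular expressions. For Milner's charts, expressibility is decidable in **polynomial time** (Theorem 15).
- We characterise the flowcharts denoted by while programs (Theorem 17). Recognising them is **PSPACE-complete**, both up to bisimilarity and up to language equivalence (Theorem 19).

$$
\begin{array}{lll}
\text{(A)} & x=1+ay, & y=1+bx\\
\text{(B)} & x_i=\sum_{j\ne i}a_jx_j & (i,j\in\{1,2,3\})\\
\text{(C)} & x=1+ax+by+cx,\quad & y=1+ax+by+dy
\end{array}
$$

*Figure 1. Charts (A) and (B), which go back to Milner, are not expressible. In (C), $x$ is denoted by $c^*(ac^*+bd^*)^*$.*

Chart (C) shows the main difficulty. Its outer loop returns to the control point $1+ax+by$, which is not one of its states. There are exponentially many candidates for such points. For regular expressions we show that polynomially many suffice. For while programs, choosing among them is as hard as evaluating a quantified Boolean formula.

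**Outline.** Section 2 recalls charts and expressions. Section 3 presents the inference system. Sections 4 and 5 apply it to regular expressions and to while programs. Section 6 discusses related and future work. Proofs are in the appendices.

## 2 Preliminaries

**Weights.** Let $\mathbb K$ be one of the following semirings:

- the Booleans $(\{0,1\},\max,\cdot)$;
- the nonnegative rationals $(\mathbb Q_{\ge0},+,\cdot)$;
- the tropical semiring, written multiplicatively as $(\{0\}\cup\{2^r:r\in\mathbb Q\},\max,\cdot)$.

We write $\oplus$ for its addition. Nonzero weights are invertible. Put $k\ominus l=0$ if $k\le l$. Otherwise, put $k\ominus l=k-l$ when $\oplus$ is $+$, and $k\ominus l=k$ when $\oplus$ is $\max$. This operation is monotone in $k$ and satisfies $j(k\ominus l)=jk\ominus jl$. If $l\le k$, then $(k\ominus l)\oplus l=k$.

**Weighted charts.** Let $\Sigma$ be a finite alphabet. A *move* over a set $Q$ is a transition $(a,y)\in\Sigma\times Q$ or the terminal move $\checkmark$. A *head* is a finitely supported function $X$ from moves to $\mathbb K$. We write $m\in X$ for $X(m)\ne0$, and extend operations and order to heads pointwise. The head $\mathbf 1$ has the single move $\checkmark$, with weight 1.

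A *chart* $G$ is a set $Q$ of states with a head $\mathrm{out}(x)$ for each state $x$. Charts are finite unless stated otherwise, and have a start state when one is needed. Over the Booleans, heads are sets, and we recover Milner's charts with one output variable.

**Guarded charts.** Let $\mathsf{At}$ be a finite set of *atoms*, the truth assignments to the primitive tests. In a *guarded chart*, moves have the form $(\alpha,a,y)$ or $\checkmark_\alpha$, with $\alpha\in\mathsf{At}$. A head is a set of moves that is *deterministic*, meaning that it has at most one move for each atom. A state fails on atoms for which it has no move. Here $\mathbf 1=\{\checkmark_\alpha:\alpha\in\mathsf{At}\}$. These charts are the automata of [17].

**Common terminology.** A move *enters* $S\subseteq Q$ if it is a transition with target in $S$. A set is *closed* if all transitions of its states enter it. We write $X|P$ for the head $X$ without its transitions to states outside $P$. The chart $G|P$ has states $P$ and heads $\mathrm{out}(x)|P$.

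A state is *live* if it can reach a state with a terminal move, and a chart is live if all its states are. A *component* is a strongly connected component. It is *cyclic* if one of its states has a move entering it.

**Behaviours.** Bisimilarity is the largest equivalence under which related states agree on terminal moves, and give the same total weight to the transitions with any given label into any given class. Guarded charts are treated as Boolean, with labels $(\alpha,a)$. A chart is *reduced* if all its states are reachable from the start and no two are bisimilar. Partition refinement computes the reduced form.

Let $\Omega$ be the set of *behaviours*, that is, states of finite charts modulo bisimilarity. It is an infinite chart, and every reduced chart is a closed subset of it. For a head $Y$, we write $[Y]$ for the behaviour of a fresh state with head $Y$.

The composite $x\cdot K$ of two behaviours is defined by replacing each target $y$ in $\mathrm{out}(x)$ by $y\cdot K$, and substituting $K$ for termination. In the weighted case, a terminal move of weight $k$ becomes $k\,\mathrm{out}(K)$, and coinciding moves have their weights added. In the guarded case, $\checkmark_\alpha$ becomes the move of $K$ at $\alpha$, if there is one. Composition is associative, with unit $1=[\mathbf 1]$.

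**Expressions.** Weighted charts are described by regular expressions, also called *star expressions*. Guarded charts are described by *while programs*:

$$e::=k\mid a\mid e+e\mid e\cdot e\mid e^*\qquad\qquad e::=b\mid a\mid e+_be\mid e\cdot e\mid e^{(b)}$$

Here $k\in\mathbb K$ and $b\subseteq\mathsf{At}$. We identify an expression with its behaviour.

- The scalar $k$ has head $k\mathbf 1$. The test $b$ has head $\{\checkmark_\alpha:\alpha\in b\}$.
- The action $a$ has a transition to $1$, with weight 1 or on every atom, respectively.
- The head of $e+f$ is $\mathrm{out}(e)\oplus\mathrm{out}(f)$. The conditional $e+_bf$ has the moves of $e$ on $b$ and those of $f$ elsewhere.
- The loop $e^*$ terminates with weight 1, and has the transitions of $e$ with each target $y$ replaced by $y\cdot e^*$.
- The loop $e^{(b)}$ terminates outside $b$. On $b$, it has the transitions of $e$ with each target $y$ replaced by $y\cdot e^{(b)}$.

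A chart is *expressible* if its start state is bisimilar to an expression.

We use the standard uniqueness of guarded fixpoints [13, 16]. If $g$ has no terminal move, then for all behaviours $K,H$,

$$K=gK+H\ \Rightarrow\ K=g^*H,\qquad\qquad K=gK+_bH\ \Rightarrow\ K=g^{(b)}H.\tag{1}$$

Indeed, the right-hand sides are solutions, and for two solutions $K,K'$ the pairs $(yK,yK')$ generate a bisimulation.

## 3 Axiomatisation

Our judgements have the form $S\rhd Y$, where $S$ is a finite set of states and $Y$ is a head. The intended reading is that every state of $S$ runs some expression and then continues as $[Y]$.

**Definition 1 (Fit).** Let $X,Y$ be heads and $S$ a set of states.

- In the weighted case, $X\sqsubseteq_SY$ if there is $k\in\mathbb K$ such that $X\ge kY$, with equality on all moves that do not enter $S$.
- In the guarded case, $X\sqsubseteq_SY$ if every move of $X\setminus Y$ enters $S$.

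Over the Booleans, this says that $X$ consists of moves entering $S$, possibly together with *all* of $Y$. A guarded head may use just a part of $Y$. This difference is the source of the gap in complexity.

In both cases $\sqsubseteq_S$ is reflexive, transitive and monotone in $S$. Moreover,

$$\text{if }X\sqsubseteq_SY,\text{ then every move of }X\text{ enters }S\text{ or belongs to }Y.\tag{2}$$

**Definition 2.** The relation $\rhd$ on a chart is generated by the rules

$$
\frac{}{\emptyset\rhd Y}\,\textsf{(Empty)}\qquad
\frac{}{\{x\}\rhd\mathrm{out}(x)}\,\textsf{(State)}\qquad
\frac{S\rhd Y\quad T\rhd X\quad X\sqsubseteq_{S\cup T}Y}{S\cup T\rhd Y}\,\textsf{(Loop)}
$$

In (Loop), the moves of $X$ that enter $T$ lead back to $X$, so they form the body of a loop. The remaining moves lead on to $Y$. Three derived rules will be useful.

- **(Union)** If $S\rhd Y$ and $T\rhd Y$, then $S\cup T\rhd Y$.
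- **(Shift)** If $T\rhd X$ and $X\sqsubseteq_TY$, then $T\rhd Y$.
- **(Add)** If $S\rhd Y$ and $\mathrm{out}(x)\sqsubseteq_{S\cup\{x\}}Y$, then $S\cup\{x\}\rhd Y$.

**Lemma 3.** Suppose that $S\rhd Y$ in $G$.

1. Every $x\in S$ satisfies $\mathrm{out}(x)\sqsubseteq_SY$. In particular, $S$ is closed if $Y=\mathbf 1$.
2. For every set $P$ of states, $S\cap P\rhd Y|P$ in $G|P$.
3. Let $G'$ have the same states as $G$. Let $\varphi$ be a map on heads that preserves $\sqsubseteq_W$ for all $W\subseteq S$, and sends the head of each $x\in S$ in $G$ to its head in $G'$. Then $S\rhd\varphi(Y)$ in $G'$.

Conversely to part 2, if $P$ is closed, then a derivation in $G|P$ is also a derivation in $G$. The next lemma says that every cycle must pass through the head of some loop.

**Lemma 4 (Descent).** Let $S\rhd Y$, and let $\gamma$ be a nonempty closed walk that visits $S$ and uses no move of $Y$. Then there is a derivable $T\rhd X$ such that $T$ contains every state of $\gamma$, the walk $\gamma$ uses a move of $X$, and every terminal move of $X$ belongs to $Y$.

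**Theorem 5 (Soundness and completeness).** Let $G$ be a weighted or guarded chart. If $Q\rhd\mathbf 1$, then $G$ is expressible. If $G$ is reduced, the converse holds.

**Example 6.** In chart (C), let $Z=\{\checkmark,(a,x),(b,y)\}$. Two uses of (Add) give $\{x,y\}\rhd Z$, and (Shift) gives $\{x,y\}\rhd\mathbf 1$. These three steps produce the three stars in Figure 1.

**Remark.** Suppose that $\mathbb K=\mathbb Q_{\ge0}$ and every state has total weight at most 1. In the soundness proof, each nonzero head can be rescaled to total weight 1. The resulting expression uses weights only in probabilistic choices $pe+(1-p)f$ and probabilistic loops $(pe)^*(1-p)$. Our results therefore also apply to this probabilistic syntax.

## 4 Star Expressions

In this section all charts are weighted. We first treat live charts, then charts that never terminate, and finally combine the two.

**Cuts.** To recover the body of a loop, we replace each return to its head by termination.

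**Definition 7.** Let $Z$ be a nonzero head, and let $\rho(x)$ be the largest $k$ with $kZ\le\mathrm{out}(x)$. The *cut* $G/Z$ has the same states as $G$, with heads

$$(\mathrm{out}(x)\ominus\rho(x)Z)\oplus\rho(x)\mathbf 1.$$

We call $Z$ *tight at the move $m$ on $S$* if $\mathrm{out}(x)(m)=\rho(x)Z(m)$ for all $x\in S$.

Over the Booleans, the cut replaces $Z$ by $\checkmark$ at every state whose head contains $Z$.

**Lemma 8 (Cut).**

1. Let $S\rhd Y$ in $G$, with $Y\le Z$. Suppose that a move $m$ does not enter $S$, that $Y(m)=Z(m)\neq0$, and that $Z$ is tight at $m$ on $S$. Then $S\rhd\mathbf 1$ in $G/Z$.
2. If $S\rhd\mathbf 1$ in $G/Z$ and $Z$ is tight at $\checkmark$ on $S$, then $S\rhd Z$ in $G$.

**Live charts.** Let $C$ be a cyclic component of a live chart. An *exit* is a move of a state of $C$ that does not enter $C$. A *gate* is a state of $C$ with an exit. Gates exist by liveness. Fix one, $g_0$, and write $\mathrm{ex}(g)$ for the restriction of $\mathrm{out}(g)$ to exits.

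The following test adapts that of Brüggemann-Klein and Wood [2] for one-unambiguous languages.

**Definition 9.** A live chart is *structured* if every cyclic component $C$ satisfies three conditions.

1. Each gate $g$ has $\mathrm{ex}(g)=k_g\,\mathrm{ex}(g_0)$ for some $k_g\ne0$.
2. The pointwise minimum $Z_C=\min_g\mathrm{out}(g)/k_g$, taken over the gates, has a move entering $C$.
3. The *body* $(G/Z_C)|C$ is structured.

Over the Booleans, all gates must have the same exits and share a move into $C$. One then replaces their shared moves by $\checkmark$ and repeats.

Under the first two conditions, cutting at $Z_C$ gives $\rho(g)=k_g$ at gates and $\rho=0$ elsewhere in $C$. Hence $Z_C$ is tight on $C$ at every move that does not enter $C$, and $C$ is closed in $G/Z_C$.

The body is live, because a shortest path to a gate survives the cut. It also loses a transition inside $C$, at a gate attaining the minimum in condition 2. Thus the recursion is well founded.

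**Proposition 10.** A live chart satisfies $Q\rhd\mathbf 1$ if and only if it is structured.

**Perpetual charts.** Call a chart *perpetual* if it is strongly connected, has at least two states, and has no terminal move. Such a chart has no exits from which to read off its outermost head. We instead grow loops from the inside, while keeping one state $t$ outside them.

Let $M_t(Z)$ be the largest set $S$ with $t\notin S$ and $S\rhd Z$. It exists by (Union), and the test for live charts computes it.

**Lemma 11.** Let $G$ be perpetual and $Z\ne0$. Then $x\in M_t(Z)$ if and only if the part of $G/Z$ reachable from $x$ avoids $t$, is live, and is structured.

**Definition 12 (Regions).** Let $g\ne t$ be states of a perpetual chart. Start with $Z=\mathrm{out}(g)$. While some moves of $Z$ enter $M_t(Z)$, delete those moves from $Z$. Call the final head $Z_{g,t}$. The set $W_{g,t}=M_t(Z_{g,t})$ is a *region*.

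There are fewer than $|Q|^2$ regions, yet they account for every possible head.

**Lemma 13.** In a perpetual chart, if $S\rhd Y$ and $\emptyset\ne S\ne Q$, then $S$ is contained in a region.

**Proposition 14.** In a perpetual chart, for any head $Y$, we have $Q\rhd Y$ if and only if $Q$ is the union of two regions.

**Characterisation.** We can now answer Milner's question.

**Theorem 15.** Let $G$ be a reduced weighted chart, and let $P$ be its set of live states. Then $G$ is expressible if and only if both of the following hold:

1. $G|P$ is structured;
2. for every component $C$ outside $P$ with at least two states, $C$ is the union of two regions of $G|C$.

Expressibility of a weighted chart is decidable in polynomially many steps, counting each operation or comparison on weights as one step. For Milner's charts, the problem is P-complete.

In chart (A), the two gates share only $\checkmark$, so the chart is not structured. In chart (B), every region is a singleton, so two regions cannot cover the three states.

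## 5 While Programs

In this section all charts are guarded.

**Blocks.** Write $\mathrm{Ex}(S)$ for the set of moves of states of $S$ that do not enter $S$. In the guarded case, heads can be eliminated from the inference system.

**Definition 16.** The *blocks* of a chart form the least family of sets of states such that:

- every singleton is a block;
- if $S,T$ are blocks and $\mathrm{Ex}(S)\cup\mathrm{Ex}(S\cup T)$ is deterministic, then $S\cup T$ is a block.

**Theorem 17.** A reduced guarded chart is expressible if and only if its set of states is a block.

**Encoding quantifiers.** Let $\Phi$ be a closed quantified Boolean formula in prenex 3-CNF whose first quantifier is existential. We form a sequence of *levels*, first one for each quantifier and then one for each clause. Each level has one or two lists of literals:

- $\exists v$ has the list $(v,\neg v)$;
- $\forall v$ has the lists $(v,v)$ and $(\neg v,\neg v)$;
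- a clause has the list of its three literals.

At each level in turn, Refuter picks a list and Prover picks a literal from it. Prover wins if her chosen literals are consistent. She has a winning strategy exactly when $\Phi$ is true.

The chart $G_\Phi$ has atoms $L$ and $R$, an atom $\alpha_\ell$ for each literal, and an atom $\beta_v$ for each variable. Each list $r=(\ell_1,\dots,\ell_k)$ of each level contributes a *ring* of states $r_1,\dots,r_k$, whose *entry* is $r_1$. Two further states $d_0,d_1$ serve as the entries after the last level. There is also a state $u_\ell$ for each literal. The moves are as follows.

- On $\alpha_{\ell_j}$, the state $r_j$ moves to $r_{j+1}$, with indices modulo $k$.
- On $L$ and $R$, the state $r_2$ terminates.
- On $L$ and $R$, the state $r_1$ moves to the first and second entry of the next level, respectively. If there is only one entry, both moves go there.
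- On $\beta_v$, the state $d_0$ moves to $u_{\neg v}$ and $d_1$ moves to $u_v$. We call the move into $u_\ell$ its *selector* $s_\ell$.
- On $\alpha_\ell$, the state $u_\ell$ terminates.

Each transition carries its own action, and the start state is the entry of the first level. The chart is live and reduced.

The idea is that a loop implementing a ring needs $L$ and $R$ for termination at $r_2$, so all later levels must be placed inside its body. If the loop repeats on $\alpha_\ell$, the selector $s_\ell$ must be postponed until after the loop. Opposite selectors cannot both be postponed, because they share an atom.

**Lemma 18.** The chart $G_\Phi$ is expressible if and only if $\Phi$ is true.

**Complexity.** A guarded chart can be given as a table. It can also be given as a flowchart with Boolean conditions, from which the move of a state at an atom is computable in polynomial time. Besides bisimilarity, we consider equality of guarded-string languages, the original semantics of GKAT [17].

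**Theorem 19.** Deciding whether a guarded chart is equivalent to a while program is PSPACE-complete. This holds for both input formats and both equivalences. For each fixed set of atoms, the problem is in P.

## 6 Discussion

We have determined when a finite process can be written with choice, sequencing and loops alone. Distance zero in [14] is bisimilarity, so Theorem 15 also identifies the diagrams with one input and one output that lie at distance zero from a regular expression.

The closest earlier results are the decidability theorem of [1] and the loop-elimination criterion of [9]. The method of [9] was extended to other kinds of branching, for expressions without 1, by Kappé and Schmid [10]. Control points that are not states already appear in Grabmayer's charts with empty steps. The two regions of Proposition 14 are reminiscent of his *twin crystals* [6], although our proof does not use them.

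Gates, cuts and the shape of Definition 9 are due to Brüggemann-Klein and Wood [2], who decide whether the language of a deterministic automaton has a deterministic expression. Related conditions characterise Glushkov automata up to isomorphism [4]. Here the test is applied to arbitrary expressions modulo bisimilarity, with weights. Perpetual components, which language semantics discards, need the separate argument of Lemma 13.

The Böhm–Jacopini theorem [3] removes jumps by introducing auxiliary variables. Obstructions to doing without them have long been studied [11, 12]. Recent work axiomatises equivalence of programs with non-local control flow [19]. Theorem 19 addresses the complementary question of whether a structured equivalent exists at all.

Several questions remain. Over the rationals, we have bounded the number of arithmetic operations but not the size of intermediate weights. We have not treated charts that combine guarded and probabilistic choice. Finally, for an inexpressible chart, one can ask how large an expression must be to lie within behavioural distance $2^{-n}$ of it.

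## Appendix A: Soundness and Completeness

**Proof of Lemma 3.** Each part is an induction on the derivation.

For part 1, (State) follows from reflexivity. In (Loop), states of $S$ are covered by monotonicity, and a state $x\in T$ has $\mathrm{out}(x)\sqsubseteq_TX\sqsubseteq_{S\cup T}Y$.

For part 2, observe that $X\sqsubseteq_WY$ implies $X|P\sqsubseteq_{W\cap P}Y|P$. An instance of (State) at a state outside $P$ becomes an instance of (Empty).

For part 3, every set of states in the derivation is a subset of $S$. Applying $\varphi$ to all heads therefore preserves every rule. ∎

**Proof of Lemma 4.** We use induction on the derivation. By Lemma 3(1) and (2), the walk stays in $S$. The last rule cannot be (Empty). It cannot be (State) either, since $\gamma$ would then use a move of $Y$. So it is (Loop), with premises $S_0\rhd Y$ and $T_0\rhd X_0$.

If $\gamma$ visits $S_0$, apply the induction hypothesis to the first premise. Otherwise $\gamma$ lies in $T_0$. By (2), the terminal moves of $X_0$ belong to $Y$. If $\gamma$ uses a move of $X_0$, we are done. If it does not, apply the induction hypothesis to the second premise. ∎

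**Proof of Theorem 5.** *Soundness.* We show by induction that if $S\rhd Y$, then each $x\in S$ has behaviour $e_x[Y]$ for some expression $e_x$. There is nothing to prove for (Empty), and for (State) we take $e_x=1$.

For (Loop), let $y=e_y[Y]$ for $y\in S$, and $y=f_y[X]$ for $y\in T$. It suffices to write $[X]$ as an expression followed by $[Y]$.

In the weighted case, $X=kY\oplus A$, where all moves of $A=X\ominus kY$ enter $S\cup T$. Put

$$g=\sum_{(a,y)\in A,\ y\in T}A(a,y)\,a\,f_y,\qquad h=k+\sum_{(a,y)\in A,\ y\notin T}A(a,y)\,a\,e_y.$$

Then $[X]=g[X]+h[Y]$, so $[X]=g^*h[Y]$ by (1).

In the guarded case, let $b$ be the set of atoms of the moves of $X\setminus Y$ that enter $T$. Define $g$ and $h$ by case distinction on the atom $\alpha$.

- If $(\alpha,a,y)\in X\setminus Y$ and $y\in T$, then $g$ runs $af_y$.
- If $(\alpha,a,y)\in X\setminus Y$ and $y\notin T$, then $h$ runs $ae_y$.
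- If $X\cap Y$ has a move at $\alpha$, then $h$ terminates.

In all other cases they fail. Then $[X]=g[X]+_bh[Y]$, so $[X]=g^{(b)}h[Y]$ by (1).

*Completeness.* We work in $\Omega$ and prove the following by induction on $e$.

> For every behaviour $K$, there is a set $S\rhd\mathrm{out}(K)$ that contains $yK$ for every target $y$ of a transition of $e$.

Any set $S$ containing these behaviours satisfies $\mathrm{out}(eK)\sqsubseteq_S\mathrm{out}(K)$, by the definition of composition.

For scalars and tests take $S=\emptyset$. For an action take $S=\{K\}$. For a choice use (Union).

For $ef$, take $S$ for the pair $(f,K)$ and $T$ for the pair $(e,fK)$. Since $\mathrm{out}(fK)\sqsubseteq_S\mathrm{out}(K)$, rule (Loop) gives $S\cup T\rhd\mathrm{out}(K)$. Every target of $ef$ is a target of $f$, or has the form $yf$ for a target $y$ of $e$. So $S\cup T$ has the required elements.

For a loop $l$ with body $e$, take $T$ for the pair $(e,lK)$. Every target of $l$ has the form $yl$ with $ylK\in T$. Hence $\mathrm{out}(lK)\sqsubseteq_T\mathrm{out}(K)$, and (Shift) gives $T\rhd\mathrm{out}(K)$.

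Now let $G$ be reduced, with start behaviour $e$. Taking $K=1$ and using (Add), we obtain $S\cup\{e\}\rhd\mathbf 1$ in $\Omega$. This set is closed, so it contains $Q$. Since $\Omega|Q=G$, Lemma 3(2) gives $Q\rhd\mathbf 1$ in $G$. ∎

## Appendix B: Star Expressions

**Proof of Lemma 8.** Let $A,B$ be heads, and let $m$ be a move that does not enter $S$. Define

$$\varphi(X)=(X\ominus X(m)A)\oplus X(m)B.$$

This map preserves $\sqsubseteq_W$ for $W\subseteq S$. Indeed, suppose that $X\ge kX'$, with equality on moves not entering $W$. Then $X(m)=kX'(m)$. Hence $\varphi(X)\ge\varphi(kX')=k\varphi(X')$, with equality on those same moves.

For part 1, take $A=Z/Z(m)$ and $B=\mathbf 1/Z(m)$. By tightness, $\varphi$ sends the head of each $x\in S$ in $G$ to its head in $G/Z$. Also $\varphi(Y)=(Y\ominus Z)\oplus\mathbf 1=\mathbf 1$. Apply Lemma 3(3).

For part 2, take $m=\checkmark$, $A=\mathbf 1$ and $B=Z$. By tightness, each $x\in S$ has terminal weight $\rho(x)$ in $G/Z$. So $\varphi$ sends its head there to

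$$(\mathrm{out}(x)\ominus\rho(x)Z)\oplus\rho(x)Z=\mathrm{out}(x).$$

Since $\varphi(\mathbf 1)=Z$, Lemma 3(3) applies again. ∎

**Proof of Proposition 10.** We use induction on the number of transitions.

Suppose that $Q\rhd\mathbf 1$, and let $C$ be a cyclic component. Apply Lemma 4 to a closed walk through all of $C$. This gives $T\rhd Y$, where $C\subseteq T$ and some move of $Y$ enters $C$.

Every $u\in T$ can reach $C$. To see this, follow a path from $u$ to termination, and let $w$ be the first state on it with a move that does not enter $T$. Then $w\in T$, and the scalar witnessing $\mathrm{out}(w)\sqsubseteq_TY$ is nonzero. So $w$ has every move of $Y$, including one that enters $C$.

It follows that the only states of $T$ reachable from $C$ are those of $C$. In particular, no exit of $C$ enters $T$. By Lemma 3(1), each gate $g$ therefore satisfies $\mathrm{out}(g)\ge k_gY$ for some $k_g\neq0$, with equality on exits. Using (Shift), rescale $Y$ so that $k_{g_0}=1$. Condition 1 of Definition 9 follows. Moreover, $Y\le Z_C$ with equality on exits, which gives condition 2.

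Restrict the derivation to the closed set of states reachable from $C$. This leaves $Y$ unchanged, because $Y\le\mathrm{out}(g_0)$, and yields $C\rhd Y$. Lemma 8(1), applied with any exit, gives $C\rhd\mathbf 1$ in $G/Z_C$. By restriction, the same holds in the body. Condition 3 follows by induction.

Conversely, suppose that $G$ is structured. List its components so that transitions leaving a component enter earlier ones. Assume that the union $S$ of the components before $C$ satisfies $S\rhd\mathbf 1$.

If $C=\{x\}$ is not cyclic, then $C\rhd\mathrm{out}(x)$. If $C$ is cyclic, induction gives $C\rhd\mathbf 1$ in the body, and hence in $G/Z_C$. Lemma 8(2) then gives $C\rhd Z_C$. In either case $C\rhd X$ for a head $X$ whose transitions all enter $S\cup C$. Thus $X\sqsubseteq_{S\cup C}\mathbf 1$, and (Loop) gives $S\cup C\rhd\mathbf 1$. ∎

For the next two proofs, note that a nonempty proper subset of a perpetual chart is not closed. By Lemma 3(1) and (2):

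$$\text{if }S\rhd Z\text{ and }\emptyset\ne S\ne Q,\text{ then some state of }S\text{ has a move }m\in Z\text{ not entering }S.\tag{3}$$

**Proof of Lemma 11.** Let $x\in S=M_t(Z)$, and choose $m$ by (3). Every $y\in S$ satisfies $\mathrm{out}(y)\ge kZ$ for some $k$, with equality at $m$. This forces $k=\rho(y)$, so $Z$ is tight at $m$ on $S$. Lemma 8(1) gives $S\rhd\mathbf 1$ in $G/Z$. In particular, $S$ is closed there, so the part reachable from $x$ avoids $t$.

The state supplied by (3) has $\rho\neq0$. A shortest path to a state with $\rho\ne0$ survives the cut, so $G/Z$ is live. By Lemma 3(2) and Proposition 10, the part reachable from $x$ is structured.

Conversely, suppose that this part, say $S$, avoids $t$ and is live and structured. Then $S\rhd\mathbf 1$ in $G/Z$. Since $G$ has no terminal move, $Z$ is tight at $\checkmark$. Lemma 8(2) gives $S\rhd Z$, so $x\in M_t(Z)$. ∎

**Proof of Lemma 13.** Fix $t\notin S$, and abbreviate $Z_{g,t}$ and $W_{g,t}$ to $Z_g$ and $W_g$.

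If one round of Definition 12 changes $Z$ to $Z'$, then $Z\sqsubseteq_{M_t(Z)}Z'$. So (Shift) gives $M_t(Z)\subseteq M_t(Z')$. These sets all contain $g$, so by (3) the heads remain nonzero. It also follows that $Z_g$ is exactly $\mathrm{out}(g)$ without its moves entering $W_g$.

We prove by induction on the derivation of $S\rhd Y$ that

$$Y\sqsubseteq_{W_g}Z_g\quad\text{for some }g\ne t.\tag{4}$$

This implies $S\subseteq W_g$: rule (Loop) gives $W_g\cup S\rhd Z_g$, and $W_g$ is the largest such set avoiding $t$.

For (State) at $x$, take $g=x$. For (Loop), let the premises be $S_0\rhd Y$ and $T\rhd X$. If $S_0\ne\emptyset$, the induction hypothesis for the first premise gives (4).

Otherwise $T=S$. The induction hypothesis gives $X\sqsubseteq_{W_g}Z_g$ for some $g$, and hence $T\subseteq W_g$. By (3), some move of $X$ does not enter $T$, so the scalar $k$ witnessing $X\sqsubseteq_TY$ is nonzero. On moves not entering $W_g$, the head $Y$ thus agrees with $X/k$, which is a multiple of $Z_g$ there. On all other moves $Z_g$ vanishes. This proves (4). ∎

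**Proof of Proposition 14.** Suppose that $Q=W_{g,t}\cup W_{g',t'}$. All moves of the two corresponding heads enter $Q$. So (Loop) gives $Q\rhd Z_{g,t}$, and (Shift) gives $Q\rhd Y$.

Conversely, suppose that $Q\rhd Y$. Among derivations whose conclusion has left-hand side $Q$, with any head, take a smallest one. Since $|Q|\ge2$, it ends with (Loop). By minimality, the sets $S,T$ in its premises are proper subsets of $Q$. Their union is $Q$, so both are nonempty. By Lemma 13, each lies in a region. ∎

**Proof of Theorem 15.** *Characterisation.* If $G$ is expressible, then $Q\rhd\mathbf 1$ by Theorem 5. Restrict to $P$ and to each component $C$, and apply Propositions 10 and 14.

For the converse, we need the following observation. Suppose that $D\rhd0$ in $G$, and that all transitions of a set $U$ enter $U\cup D$. Then

$$S\rhd Y\text{ in }G|U\quad\text{implies}\quad D\cup S\rhd Y\text{ in }G.\tag{5}$$

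Indeed, (Shift) gives $D\rhd Y$ for every $Y$, which handles (Empty). For (State), use (Add) with $\mathrm{out}(x)\sqsubseteq_D\mathrm{out}(x)|U$. Instances of (Loop) are preserved by monotonicity.

Now assume both conditions. Every component $C$ outside $P$ satisfies $C\rhd0$ in $G|C$. This follows from Proposition 14, or from (Add) if $C$ is a singleton. Apply (5) to these components in turn, starting with those that have no outgoing transition to another component. We obtain $Q\setminus P\rhd0$. One further application, with $U=P$ and Proposition 10, gives $Q\rhd\mathbf 1$.

*Running time.* Reducing the chart takes polynomially many steps. In Definition 9, the recursive calls concern disjoint sets of states, and each body has lost a transition. The total number of recursive calls is therefore at most the number of transitions.

By Lemma 11, computing $M_t(Z)$ takes at most $|Q|$ such tests. Each round of Definition 12 deletes a move, and there are fewer than $|Q|^2$ regions. The whole procedure is polynomial.

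*Hardness.* Bisimilarity of states $s,t$ of a finite acyclic labelled transition system is P-hard [15]. Regard the system as a chart without terminal moves, and add the states

$$x=1+ay+bs,\qquad y=1+ax+bt.$$

If $s$ and $t$ are bisimilar, then $x$ is denoted by $(a+be)^*$, where $e$ is a star-free expression for $s$. Otherwise $x$ and $y$ remain distinct in the reduced chart. Its live part is then a two-state cycle that violates condition 2 of Definition 9. ∎

## Appendix C: While Programs

In the guarded case, (Shift) allows a head to be replaced by any larger head. We use this without comment.

**Proof of Theorem 17.** Since $\mathrm{Ex}(Q)\subseteq\mathbf 1$, by Theorem 5 it suffices to prove two claims.

First, if $S\rhd Y$ and $S\ne\emptyset$, then $S$ is a block. We use induction on the derivation. The only nontrivial case is (Loop) with both sets $S,T$ nonempty. By Lemma 3(1), both $\mathrm{Ex}(S)$ and $\mathrm{Ex}(S\cup T)$ lie in the deterministic set $Y$. So $S\cup T$ is a block.

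Second, every block $S$ satisfies $S\rhd\mathrm{Ex}(S)$. For a singleton, use (Add). For a block $S\cup T$ formed as in Definition 16, put $Y=\mathrm{Ex}(S)\cup\mathrm{Ex}(S\cup T)$. By induction, $S\rhd Y$ and $T\rhd\mathrm{Ex}(T)$. We have

$$\mathrm{Ex}(T)\sqsubseteq_{S\cup T}Y\sqsubseteq_{S\cup T}\mathrm{Ex}(S\cup T),$$

so (Loop) and (Shift) finish the proof. ∎

**Proof of Lemma 18.** By Theorem 5, we must show that $Q\rhd\mathbf 1$ exactly when Prover has a winning strategy.

*From a derivation to a strategy.* Say that a derivable judgement $S\rhd Y$ *holds* the ring $r$ if $r_1\in S$ and $\checkmark_L,\checkmark_R\in Y$. Put

$$\tau(Y)=\{\ell:\checkmark_{\alpha_\ell}\notin Y\}.$$

Suppose that $S\rhd Y$ holds $r$. Being deterministic, $Y$ contains no transition on $L$ or $R$. By Lemma 3(1), $S$ therefore contains all later entries, including $d_0$ and $d_1$. In particular, the judgement holds every ring of the next level.

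If $\ell\in\tau(Y)$, then $u_\ell\notin S$, and hence $s_\ell\in Y$. Opposite selectors share an atom, so $\tau(Y)$ is consistent.

We next find a judgement $T\rhd X$ that holds $r$, such that $X$ contains a move of the cycle around $r$ and $\tau(X)\supseteq\tau(Y)$. If $Y$ contains such a move, keep $S\rhd Y$. Otherwise apply Lemma 4 to the cycle. The resulting set $T$ contains $r_1$ and $r_2$, and $r_2\in T$ forces $\checkmark_L,\checkmark_R\in X$.

The cycle move in $X$ has atom $\alpha_\ell$ for a literal $\ell$ of the list $r$. Since $X$ is deterministic, $\ell\in\tau(X)$.

Prover starts with $Q\rhd\mathbf 1$. When Refuter picks $r$, she passes from her current judgement to $T\rhd X$ as above and picks $\ell$. All her choices lie in the final set $\tau(X)$, which is consistent.

*From a strategy to a derivation.* For a consistent set $\tau$ of literals, define

$$Z_\tau=\{\checkmark_L,\checkmark_R\}\cup\{s_\ell:\ell\in\tau\}\cup\{\checkmark_{\alpha_\ell}:\ell\notin\tau\},\qquad U_\tau=\{u_\ell:\ell\notin\tau\}.$$

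Then $Z_\tau$ is a head, and $U_\tau\rhd Z_\tau$ by (Add). We prove the following by backward induction on levels.

> If Prover can win from a level after having chosen $\tau$, then some set $S\rhd Z_\tau$ contains the entries of that level.

After the last level, (Add) gives $U_\tau\cup\{d_0,d_1\}\rhd Z_\tau$.

At any other level, (Union) allows us to treat each ring $r$ separately. Let $\ell=\ell_j$ be Prover's winning reply to $r$, and put $\tau'=\tau\cup\{\ell\}$. By induction, some $S\rhd Z_{\tau'}$ contains the next entries.

Let $m$ be the move from $r_j$ to $r_{j+1}$. Since $Z_{\tau'}$ has no move on $\alpha_\ell$, the set $Y=Z_{\tau'}\cup\{m\}$ is a head, and $S\rhd Y$. Use (Add) on $r_j,r_{j-1},\dots,r_{j+1}$, going backwards around the ring. Every move of the state being added belongs to $Y$ or enters the set built so far. We obtain $T\rhd Y$, where $T$ contains the ring.

The set $Y\setminus Z_\tau$ consists of $m$ and, if $\ell\notin\tau$, the selector $s_\ell$. The first enters $T$ and the second enters $U_\tau$. So (Loop) gives $U_\tau\cup T\rhd Z_\tau$, completing the induction.

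Finally, $Z_\emptyset\subseteq\mathbf 1$. So some $S\rhd\mathbf 1$ contains the start state. This set is closed, and therefore equals $Q$. ∎

**Proof of Theorem 19.** *Upper bound.* In either input format, we can enumerate the atoms in polynomial space. We can therefore compute the reachable states, the live states and the bisimilarity classes. We can also test the determinism condition of Definition 16 in the reduced chart.

A set with at least two states is a block exactly when it is the union of two strictly smaller blocks satisfying that condition. Trying all pairs recursively has depth at most $|Q|$ and uses polynomial space at each level.

*Lower bound.* Truth of quantified formulas in 3-CNF is PSPACE-complete [18]. The table of $G_\Phi$ is computable in polynomial time. We pad its atoms to a power of two with atoms on which every state fails. The table can then be written as a flowchart of polynomial size. Lemma 18 gives hardness in both formats.

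*Language equivalence.* A chart whose start is not live has the empty language, which is denoted by the failing test. Two guarded charts with live start states have the same language exactly when their restrictions to live states are bisimilar [17, Section 5].

Restriction to live states preserves expressibility: apply Theorem 5 to the reduced chart, then Lemma 3(2), and then soundness. Hence a chart with live start has the language of a while program exactly when its live restriction is expressible. This transfers the upper bound. The lower bound transfers because $G_\Phi$ is live.

*Fixed atoms.* The derivations constructed in the proof of Theorem 17 use only $\mathbf 1$ and heads made of moves occurring in $G$. There are at most $(|Q|+1)^{|\mathsf{At}|}+1$ such heads.

For each of them, initialise $N(Y)=\{x:\mathrm{out}(x)=Y\}$. Add $N(X)$ to $N(Y)$ whenever $X\sqsubseteq_{N(X)\cup N(Y)}Y$, until nothing changes. This takes polynomial time and maintains $N(Y)\rhd Y$. By induction on derivations using these heads, $S\rhd Y$ implies $S\subseteq N(Y)$ at the end. The reduced chart is therefore expressible exactly when $N(\mathbf 1)=Q$. ∎
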